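\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting densities in $p$-adic Lie algebras]{A Non-Rationality Theorem for Splitting Densities in $p$-adic Lie Algebras}
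\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a random $p$-adic polynomial has a given tame factorization type is a rational function of $p$, and a similar law has been conjectured for characteristic polynomials of random matrices. We show that the splitting densities of split reductive Lie algebras are not rational in general. For every $n\geq 8$ we exhibit an inertia group and a decomposition group whose density in $\mathfrak{sp}_{2n}(\Z_p)$, for $p=a^2+b^2$, has an explicit term proportional to $a^2b^2$. No finite list of rational functions of $p$ accounts for this density.

The main step is an exact formula for the measure of the elements of $\mathfrak{sp}_{16}(\Z_p)$ whose eigenvalues have valuation $1/4$ and prescribed leading terms. It involves the number of points on a curve of genus one, and summing over the leading terms produces quartic Jacobi sums.
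\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a random element of the symplectic Lie algebra $\g_n=\mathfrak{sp}_{2n}(\Z_p)$, drawn from the Haar probability measure $\mu$. Its characteristic polynomial $P_X$ is almost surely separable. The absolute Galois group of $\Q_p$ then permutes the $2n$ eigenvalues through a subgroup $D\subset S_{2n}$, and inertia acts through a subgroup $I\subset D$. We call the conjugacy class of the pair $(I,D)$ the \emph{type} of $X$, and we write $\delta(\tau;p)$ for the measure of the set of elements of type $\tau$. The same definition makes sense in any split reductive Lie algebra, with the Weyl group in place of $S_{2n}$.

For $n=1$ and $p$ odd, $-\det X$ is distributed like the discriminant of a random quadratic polynomial. The three types therefore have the following densities \cite{BCFG}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
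\begin{tabular}{|c|c|c|}
\hline
split & unramified & ramified\\
\hline
$\frac12$ & $\frac{p^2-p+1}{2(p^2+p+1)}$ & $\frac{p}{p^2+p+1}$\\
\hline
\end{tabular}
\end{center}

For random polynomials of any degree, the density of a tame factorization type is a rational function of $p$, by Del Corso and Dvornicich \cite{DD} and by Yin \cite{Yin}. Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} conjectured that this function is invariant under $p\to p^{-1}$, and G, Wei and Yin \cite{GWY} proved this for tame types. The last paper also considers the density of a pair $(I,D)$ for an arbitrary Galois cover, where the geometry of the cover can prevent rationality. Lapid and Shusterman \cite{LS} study related densities for reductive groups. Their Conjecture C.4 predicts a rational function for the probability that the characteristic polynomial of a random element of $\mathfrak{gl}_d$ has irreducible factors of prescribed degrees. These results and conjectures lead to the following question.

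\begin{question}\label{q:main}
Fix a split reductive Lie algebra and a type $\tau$. Is $\delta(\tau;p)$ given, for large $p$, by finitely many rational functions of $p$, say one for each residue class to some modulus?
\end{question}

The law of $P_X$ is governed by orbital integrals. For tame elements of $\mathfrak{gl}_d$ these are polynomials in $p$, by Kivinen and Tsai \cite{KT}. Outside type $A$, individual orbital integrals can involve point counts of curves, as was found by Bernstein and Kazhdan \cite[Appendix]{KL} and by Hales \cite{Hales}. This does not decide Question \ref{q:main}. A density is an average over a whole family of such curves, and these averages are often elementary. In this paper we show that the curves can survive the averaging, so that the answer is negative.

\subsection{Our Main Results}

For a prime $p\equiv1\pmod 4$ we write $p=a^2+b^2$ with $a,b\in\Z$.

\begin{theorem}[Theorem \ref{thm:density} and Corollary \ref{cor:nonrational}]\label{thm:intro}
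For every $n\geq8$ there are a type $\tau_n$ for $\mathfrak{sp}_{2n}$, a rational function $r_n\in\Q(t)$ and a rational number $C_n>0$ such that
\[
\delta(\tau_n;p)=r_n(p)-C_n\frac{a^2b^2}{p^{27}}+O_n(p^{-26})
\]
for all primes $p\equiv 1\pmod 4$. For any rational function $r$, the primes $p\equiv1\pmod4$ with $\delta(\tau_n;p)=r(p)$ have density zero.
\end{theorem}

The middle term usually has size $p^{-25}$. It is modular in nature: $2p^2-16a^2b^2$ is the $p$-th Hecke eigenvalue of the CM newform of weight $5$ and level $4$.

The type $\tau_8$ is easy to describe. For $p\equiv1\pmod4$, the field $\Q_p$ has exactly two cyclic extensions of degree $8$ with ramification index $4$, and $X$ has type $\tau_8$ when $\Q_p[X]$ is their product. There are also exactly two cyclic extensions of degree $16$ with ramification index $4$. We show that they occur as $\Q_p[X]$ with different probabilities for all large $p\equiv 1\pmod 4$, although they have the same type (Theorem \ref{thm:bias}).

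Both results come from an exact formula. Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$, and put
\begin{align}
\gamma_n&=p^{-n(2n+1)}|\Sp_{2n}(\F_p)|=\prod_{i=1}^n(1-p^{-2i}),\notag\\
R(t)&=1+2t+3(t^2+t^3+t^4+t^5+t^6)+2(t^7+t^8+t^9)+t^{10}+t^{11}+t^{12}.\label{eq:R}
\end{align}

\begin{theorem}[Theorem \ref{thm:stratum}]
Let $p$ be odd and let $h\in\F_p[y]$ be a separable monic quartic with $h(0)\neq0$. The set of $X\in\mathfrak{sp}_{16}(\Z_p)$ for which the characteristic polynomial of $pX^{-4}$ is integral and reduces to $h^4$ has measure
\[
\gamma_8\,p^{-24}\Big(R(p^{-1})+p^{-4}\Big(1+\sum_{y\in\F_p}\chi(h(y))\Big)\Big).
\]
\end{theorem}

To prove this, we attach a chain of lattices to $X$ and sort the chains by their position relative to $\Z_p^{16}$. This is a measure-theoretic form of the Hessenberg paving of Goresky, Kottwitz and MacPherson \cite{GKM}, which we derive directly in the case at hand. The resulting counts concern a pencil of quadrics, as in Tsai's work on Shalika germs \cite{Tsai}. We then sum over those $h$ whose roots lie in prescribed classes modulo fourth powers. The classes are chosen so that the roots cannot collide, and this makes all other elements of the same type too rare to cancel the term in $a^2b^2$.

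\begin{remark}[Scope]
We have not found Question \ref{q:main} in print in this generality. Our result does not bear on Conjecture C.4 of \cite{LS} itself, which concerns $\mathfrak{gl}_d$. A type records more than the degrees and ramification indices of the factors of $P_X$. We do not decide whether the densities of those coarser invariants, or the density of elliptic elements, are rational functions for $\mathfrak{sp}_{2n}$.
\end{remark}

\subsection{Organization of the paper}

In \S\ref{sec:prelim} we collect facts on measures, tame extensions, pencils of quadrics and chains of lattices. The exact formula is proved in \S\ref{sec:stratum}. In \S\ref{sec:question} we evaluate the character sums and answer Question \ref{q:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is odd, $k=\F_p$, and $v$ is the valuation on $\overline{\Q}_p$ with $v(p)=1$. Implied constants depend only on $n$.

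\subsection{Measures on the symplectic Lie algebra}

Let $M=\Z_p^{2n}$ with a perfect alternating form $\langle\ ,\ \rangle$, so that $\g_n$ consists of the skew endomorphisms of $M$. The polynomial $P_X$ is monic and even. Since $\Sp_{2n}$ is smooth, we have
\begin{equation}\label{eq:order}
|\Sp_{2n}(\Z/p^N)|=\gamma_n\,|\g_n/p^N\g_n|\qquad(N\geq1).
\end{equation}

\begin{lemma}\label{lem:bound}
Let $1\leq d\leq n$ and let $k_1,\dots,k_d\geq0$ be integers. The set of $X\in\g_n$ for which $P_X$ has a factor $x^{2d}+c_1x^{2d-2}+\dots+c_d\in\Z_p[x]$ with $v(c_i)\geq k_i$ has measure $O(p^{-k_1-\dots-k_d})$, provided that $p$ is large in terms of $n$.
\end{lemma}
\begin{proof}
Over $\Q$, the map $X\mapsto P_X$ is the adjoint quotient $\mathfrak{sp}_{2n}\to\mathbb A^n$. It is flat with reduced fibres \cite{Kostant}. Its fibres have rational singularities: this is \cite{Hesselink} for the nilpotent cone, and follows for the other fibres by \cite{Elkik} and scaling. For a morphism of smooth varieties with these properties, \cite[Theorem A]{CGH} gives a constant $C$ such that, for all large $p$ and all $N$, each fibre on $\Z/p^N$-points has at most $Cp^{Ne}$ elements, where $e$ is the relative dimension. Thus the preimage of one residue class modulo $p^N$ has measure at most $Cp^{-Nn}$.

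Take $N\geq\max k_i$. Counting the choices for the factor and for its even cofactor, we see that the polynomials in the statement occupy at most $p^{Nn-\sum k_i}$ residue classes.
\end{proof}

\begin{lemma}\label{lem:product}
Let $n=n'+n''$, and let $S'\subset\g_{n'}$ and $S''\subset\g_{n''}$ be compact open sets, invariant under the integral symplectic groups. Suppose that the elements of $S'$ are nilpotent modulo $p$ and that those of $S''$ are invertible modulo $p$. Let $S\subset \g_n$ be the set of $\Sp(M)$-conjugates of the elements $X'\oplus X''$ with $X'\in S'$ and $X''\in S''$. Then
\[
\frac{\mu(S)}{\gamma_n}=\frac{\mu(S')}{\gamma_{n'}}\cdot\frac{\mu(S'')}{\gamma_{n''}}.
\]
\end{lemma}
\begin{proof}
We count modulo a large power $p^N$. An endomorphism $X$ determines a unique decomposition of $M/p^NM$ into a summand on which it is nilpotent and one on which it is invertible. If $X$ is skew, the summands are orthogonal. The group $\Sp_{2n}(\Z/p^N)$ acts transitively on orthogonal decompositions of ranks $2n',2n''$, with stabilizer $\Sp_{2n'}(\Z/p^N)\times\Sp_{2n''}(\Z/p^N)$. The formula follows from \eqref{eq:order}.
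\end{proof}

\subsection{Extensions with ramification index four}

Let $\Q_{p^d}$ be the unramified extension of degree $d$. For $\theta\in\F_{p^d}^\times$ with Teichm\"uller lift $[\theta]$, put
\[
L_d(\theta)=\Q_{p^d}(\pi),\qquad \pi^4=p/[\theta].
\]
Every extension with ramification index $4$ and residue degree $d$ has this form. The residues of $p/x^4$, as $x$ ranges over the uniformizers of $L_d(\theta)$, form the class of $\theta$ modulo fourth powers.

When $p\equiv1\pmod4$ we fix a character $\psi$ of $k^\times$ of order $4$, so that $\psi^2=\chi$. We write $\Nm$ for the norm to $k$.

\begin{lemma}\label{lem:fields}
Let $p\equiv1\pmod4$ and $d\in\{2,4\}$.
\begin{enumerate}
\item $L_d(\theta)\cong L_d(\theta')$ if and only if $\psi(\Nm\theta)=\psi(\Nm\theta')$.
\item $L_d(\theta)/\Q_p$ is cyclic if and only if $\psi(\Nm\theta)=\pm i$. In this case $\theta$ generates $\F_{p^d}$, and we denote the field by $L_d^{\pm}$.
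\item A nonzero element of $L_d^\pm$ that is negated by an automorphism of order $2$ has valuation in $\frac14+\frac12\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field determines, and is determined by, the class of $\theta$ modulo fourth powers and Frobenius. Frobenius acts trivially on these classes because $p\equiv1\pmod4$, and $\psi\circ\Nm$ has order $4$. This proves (1).

The field is Galois, its inertia group multiplies $\pi$ by the fourth roots of unity, and Frobenius lifts to an automorphism $\varphi$ with $\varphi(\pi)=[\theta]^{-(p-1)/4}\pi$. We have
\begin{equation}\label{eq:frob}
\varphi^d(\pi)=[\theta]^{-(p^d-1)/4}\pi.
\end{equation}
If $\theta$ is not a square, that is, if $\psi(\Nm\theta)=\pm i$, then $\varphi$ has order $4d$. Moreover $\theta\notin\F_{p^{d/2}}$, since every element of that subfield is a square in $\F_{p^d}$. If $\theta$ is a square, the field contains both $\Q_p(\sqrt p)$ and $\Q_{p^2}$, so it is not cyclic. This proves (2).

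The only involution of $L_d^\pm$ is the one that fixes $\Q_{p^d}$ and negates $\pi$, which gives (3).
\end{proof}

\subsection{Pencils of quadrics}\label{sec:pencil}

Let $h\in k[y]$ be a separable monic quartic, and put
\[
\eta(h)=1+\sum_{y\in k}\chi(h(y)).
\]
Let $U=k[y]/(h)$ and let $T\in U$ be the class of $y$, acting by multiplication. Let $\kappa:U\to k$ be the coefficient of $T^3$ in the basis $1,T,T^2,T^3$. The nondegenerate symmetric forms on $U$ for which $T$ is self-adjoint are
\[
B_w(x,x')=\kappa(wxx'),\qquad w\in U^\times.
\]
A $T$-stable subspace is a product of some of the field factors of $U$, so it is nondegenerate for $B_w$. In particular, no nonzero $T$-stable subspace is totally isotropic.

\begin{lemma}\label{lem:pencil}
Let $\ell$ range over the totally isotropic subspaces of $(U,B_w)$ of dimension one, and $\Pi$ over those of dimension two. The numbers of the following objects have the stated averages over $w\in U^\times$.
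\begin{enumerate}
\item Lines $\ell$: $p^2+p+1$.
\item Planes $\Pi$: $p+1$.
\item Pairs $\ell\subset\Pi$: $(p+1)^2$.
\item Lines $\ell$ with $T\ell\subset\ell^\perp$: $p+1$.
\item Pairs $\ell\subset\Pi$ with $T\ell\subset\ell^\perp$: $p+1+\eta(h)$.
\item Pairs $\ell\subset\Pi$ with $T\ell\subset\Pi$: $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $B_1$ has discriminant $1$, so $\varepsilon=\chi(\disc B_w)=\chi(\Nm w)$ has average $0$. A quadric $Z\subset\mathbb P^3$ of rank at least $3$ has $p^2+p+1+p\chi(\disc Z)$ points. There are $(1+\varepsilon)(p+1)$ planes $\Pi$, and each $\ell$ lies in $1+\varepsilon$ of them. This gives (1)--(3).

The lines in (4) are the rational base points of the pencil spanned by $B_w$ and $B_{Tw}$. Let $m$ be their number. Every member of the pencil has rank at least $3$ because $h$ is separable. The members have discriminants $\disc B_w$ and $h(y)\disc B_w$ for $y\in k$. A base point lies on all $p+1$ members and any other point lies on exactly one, so
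\[
|\mathbb P^3(k)|+pm=(p+1)(p^2+p+1)+p\,\varepsilon\,\eta(h).
\]
Hence $m=p+1+\varepsilon\eta(h)$. Averaging $m$ and $(1+\varepsilon)m$ gives (4) and (5).

In (6), write $\ell=kx$. Since $\ell$ is not $T$-stable, $\Pi$ is spanned by $x$ and $Tx$. The condition on $x$ is that $\kappa(wx^2T^j)=0$ for $j=0,1,2$, which means that $wx^2\in k$. As $U$ is reduced and $x\neq0$, we have $wx^2\in k^\times$. There are $(p-1)|U^\times|$ such pairs $(w,x)$, and hence $|U^\times|$ pairs $(w,\ell)$.
\end{proof}

\subsection{Chains of lattices}\label{sec:chains}

Here $n=8$, $V=M\otimes\Q_p$ and $K=\Sp(M)$. The index $j$ ranges over $\frac12+\Z$. For a lattice $\Lambda\subset V$ we put $\Lambda^\vee=\{x:\langle x,\Lambda\rangle\subset\Z_p\}$.

\begin{definition}
A \emph{chain} is a sequence of lattices $\Lambda_j\subset V$ such that $\Lambda_{j+1}$ has index $p^4$ in $\Lambda_j$, $\Lambda_{j+4}=p\Lambda_j$ and $\Lambda_j^\vee=\Lambda_{1-j}$.
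\end{definition}

\begin{definition}
A \emph{graded space} $W$ consists of four-dimensional $k$-spaces $W_j$, isomorphisms $\varpi:W_j\to W_{j+4}$, and perfect pairings $W_j\times W_{-j}\to k$ with $(x,x')=-(x',x)$ and $(\varpi x,x')=(x,\varpi x')$.

A \emph{marking} $N$ of $W$ is a family of subspaces $N_j\subset W_j$, zero for $j\ll0$, with $\varpi N_j\subset N_{j+4}$ and $N_{-j}=N_j^\perp$. Its \emph{shape} is the sequence $d_j=\dim N_j$.

An \emph{operator} on $W$ is a family of linear maps $\xi:W_j\to W_{j+1}$ that commute with $\varpi$ and satisfy $(\xi x,x')=-(x,\xi x')$.
\end{definition}

By periodicity and duality, a marked graded space is determined by the two spaces $W_{1/2}$ and $W_{3/2}$ with a filtration on each. Hence marked graded spaces of the same shape are isomorphic.

A chain gives a graded space $W_j=\Lambda_j/\Lambda_{j+1}$, with $\varpi$ induced by $p$ and $(x,x')=p\langle x,x'\rangle\bmod p$. Let $N_j$ be the image of $M\cap\Lambda_j$.

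\begin{lemma}\label{lem:basis}
For every chain there are a symplectic basis $e_{\pm1},\dots,e_{\pm8}$ of $M$ and weights $s_i\in\frac12+\Z$, with $s_{-i}=-s_i$, such that $\Lambda_j$ is spanned by the $p^me_i$ with $4m+s_i+2\geq j$. The $N_j$ form a marking, and the weight $s$ occurs $d_{s+2}-d_{s-2}$ times. The $K$-orbits of chains correspond bijectively to the shapes of markings.
\end{lemma}
\begin{proof}
A chain is a facet of the building of $\Sp(V)$, and $M$ is a vertex. They lie in a common apartment, which means that some symplectic basis of $M$ splits every $\Lambda_j$ \cite{BT}. Let $s_i+2$ be the largest $j$ with $e_i\in\Lambda_j$. The relation $\Lambda_j^\vee=\Lambda_{1-j}$ gives $s_{-i}=-s_i$.

The space $W_j$ has as a basis the $p^me_i$ with $4m+s_i+2=j$, and $N_j$ is spanned by those with $m\geq0$. The vector $p^me_i$ pairs with $p^{-1-m}e_{-i}$, so $N_{-j}=N_j^\perp$. This also gives the multiplicities of the weights. Thus the shape determines the weights and hence the $K$-orbit.

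Conversely, for any shape the numbers $d_{s+2}-d_{s-2}$ are nonnegative, symmetric in $s$, and sum to $4$ over each class modulo $4$. They are therefore the multiplicities of the weights of a chain.
\end{proof}

\section{On the measure of the elements of slope one quarter}\label{sec:stratum}

We keep the notation of \S\ref{sec:chains}, and fix a separable monic quartic $h\in k[y]$ with $h(0)\neq0$.

\begin{definition}
Let $S_h$ be the set of $X\in\g_8$, invertible on $V$, such that the characteristic polynomial of $pX^{-4}$ lies in $\Z_p[y]$ and reduces to $h^4$.
\end{definition}

All eigenvalues of an element of $S_h$ have valuation $1/4$. The set $S_h$ is defined by congruences on the coefficients of $P_X$, so it is compact and open.

\begin{lemma}\label{lem:unique}
Let $X\in S_h$.
\begin{enumerate}
\item We have $\Q_p[X]\cong\prod L_d(\theta)$, with one factor for each irreducible factor of $h$, where $d$ is the degree of that factor and $\theta$ is one of its roots.
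\item There is a unique chain with $X\Lambda_j=\Lambda_{j+1}$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=pX^{-4}$, which is self-adjoint. By Hensel's lemma, $V$ is an orthogonal sum of $X$-stable subspaces indexed by the irreducible factors of $h$, of dimensions $4d$. An eigenvalue $x$ on such a subspace has valuation $1/4$, and $p/x^4$ reduces to a root $\theta$ of degree $d$. So $\Q_p(x)$ has degree at least $4d$. Equality must hold, and $\Q_p(x)\cong L_d(\theta)$. This proves (1).

Let $\mathcal O$ be the maximal order of $\Q_p[X]$. The element $X$ is a uniformizer in each factor and $Y$ generates $\mathcal O/X\mathcal O=k[y]/(h)$. Hence $\mathcal O=\Z_p[X,Y]$.

We claim that $V$ has a unique self-dual $\mathcal O$-lattice. It is enough to consider one summand, which we identify with the corresponding field $L$. The adjoint involution negates the uniformizer $X$ and is trivial on the residue field. The form is $\Tr_{L/\Q_p}(zx\overline{x'})$ for some $z$ with $\bar z=-z$, so the normalized valuation of $z$ is odd. The different of $L$ has exponent $3$. Thus the dual of $\mathcal O_L$ is $X^{2m}\mathcal O_L$ for some $m\in\Z$, and $X^m\mathcal O_L$ is the only self-dual fractional ideal.

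Call this lattice $\Lambda_{1/2}$. Then $\Lambda_j=X^{j-1/2}\Lambda_{1/2}$ is a chain as in (2). In any such chain, $\Lambda_{1/2}$ is self-dual and stable under $X$ and $Y$, which gives uniqueness.
\end{proof}

For a chain $\Lambda$ with marked graded space $(W,N)$, let $Q$ be the automorphism group of $(W,N)$ and let $H$ be the $k$-space of operators with $\xi N_j\subset N_{j+1}$. We also put
\[
\fa=\{X\in\g_8: X\Lambda_j\subset\Lambda_{j+1}\text{ for all }j\}.
\]

\begin{lemma}\label{lem:orbit}
The natural map $\fa\to H$ is surjective, and
\begin{equation}\label{eq:dimH}
\dim H=\big|\{(i,i'):i\leq i',\ s_i+s_{i'}\in\{1,-3,-7,\dots\}\}\big|.
\end{equation}
Moreover, $|K\cdot\Lambda|\,\mu(\fa)=\gamma_8/|Q|$.
\end{lemma}
\begin{proof}
We use the basis of Lemma \ref{lem:basis}. The sum $\bigoplus N_j$ is a free graded $k[\varpi]$-module on the classes of the $e_i$. In this basis, $H$ is the part of $\mathfrak{sp}_{16}(k[\varpi])$ of degree one, and $Q$ is the group of elements of $\Sp_{16}(k[\varpi])$ of degree zero.

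The maps $X_{ii'}:z\mapsto\langle e_i,z\rangle e_{i'}+\langle e_{i'},z\rangle e_i$, for $i\leq i'$, form a basis of $\g_8$, and $X_{ii'}$ raises weights by $s_i+s_{i'}$. So $H$ has as a basis the $\varpi^mX_{ii'}$ with $m\geq0$ and $4m+s_i+s_{i'}=1$. These lift to $p^mX_{ii'}\in\fa$, which proves the first two assertions.

Let $K_0$ be the stabilizer of $\Lambda$ in $K$. We show that $K_0\to Q$ is surjective. An element of $Q$ is a matrix $(g_{ii'}\varpi^{(s_{i'}-s_i)/4})$, where $g\in\Sp_{16}(k)$ and $g_{ii'}=0$ unless $s_{i'}-s_i\in4\Z_{\geq0}$. Over $\Z_p$, these conditions on $g$ define a parabolic subgroup of $\GL_4\times\GL_4$, which is smooth. Lifting $g$ to this group and replacing $\varpi$ by $p$ gives the required element of $K_0$.

Let $K_1$ be the kernel of $K_0\to Q$. The elements of $\fa$, and the elements $g-1$ for $g\in K_1$, are topologically nilpotent. The Cayley transform $X\mapsto(1+X)(1-X)^{-1}$ is therefore a bijection $\fa\to K_1$, and both it and its inverse preserve congruences modulo powers of $p$. Counting modulo a large power of $p$ and using \eqref{eq:order}, we get $[K:K_1]=\gamma_8/\mu(\fa)$. Dividing by $[K_0:K_1]=|Q|$ finishes the proof.
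\end{proof}

Let $H^h\subset H$ be the set of invertible $\xi$ for which $\varpi\xi^{-4}$ has characteristic polynomial $h$ on $W_{1/2}$. We relate this set to the pencil of \S\ref{sec:pencil}.

\begin{lemma}\label{lem:mass}
The ratio $|H^h|/|Q|$ is the average over $w\in U^\times$ of the number of sequences of subspaces $F_j\subset U$ with
\begin{equation}\label{eq:flag}
\dim F_j=d_j,\qquad F_j\subset F_{j+1},\qquad TF_j\subset F_{j+4},\qquad F_{-j}=F_j^\perp,
\end{equation}
where orthogonals are taken for $B_w$.
\end{lemma}
\begin{proof}
Consider the triples $(W,N,\xi)$ in which $N$ has the given shape, $\xi$ is an invertible operator with $\xi N_j\subset N_{j+1}$, and $\varpi\xi^{-4}$ has characteristic polynomial $h$. We compute in two ways the sum of $1/|\mathrm{Aut}|$ over their isomorphism classes. Since $(W,N)$ is unique up to isomorphism and has automorphism group $Q$, this sum is $|H^h|/|Q|$.

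On the other hand, a pair $(W,\xi)$ with $\xi$ invertible gives the space $W_{1/2}$ with the nondegenerate symmetric form $B(x,x')=(x,\xi^{-1}x')$ and the self-adjoint automorphism $T=\varpi\xi^{-4}$. This construction is an equivalence. Its inverse takes every $W_j$ to be the given space, with $\xi$ the identity, $\varpi=T$, and the pairing $(-1)^{j-1/2}B$ on $W_j\times W_{-j}$. Under it, the markings preserved by $\xi$ become the sequences \eqref{eq:flag}.

As $h$ is separable, the space with the automorphism $T$ is isomorphic to $(U,T)$, whose automorphism group is $U^\times$. So the sum is also the number of pairs $(w,(F_j))$ divided by $|U^\times|$.
\end{proof}

\begin{theorem}\label{thm:stratum}
With $R$ as in \eqref{eq:R}, we have
\[
\mu(S_h)=\gamma_8\,p^{-24}\big(R(p^{-1})+p^{-4}\eta(h)\big).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:unique}, we can partition $S_h$ according to the chain of $X$. The elements with a given chain are exactly the elements of $\fa$ whose image lies in $H^h$. Indeed, such an element maps $\Lambda_j$ onto $\Lambda_{j+1}$, and $pX^{-4}$ has characteristic polynomial $h$ on each of the four graded pieces of $\Lambda_{1/2}/p\Lambda_{1/2}$. By Lemma \ref{lem:orbit}, this set has measure $\mu(\fa)|H^h|/|H|$. Summing over chains and using Lemmas \ref{lem:basis} and \ref{lem:orbit}, we obtain
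\begin{equation}\label{eq:sum}
\mu(S_h)=\gamma_8\sum_{\text{shapes}}p^{-\dim H}\,\frac{|H^h|}{|Q|}.
\end{equation}

We list the shapes that contribute. In a sequence \eqref{eq:flag}, the spaces $F_j$ with $j<0$ are totally isotropic. Suppose that $\alpha$ of them are equal to a plane $\Pi$ and $\beta$ of them are equal to a line $\ell$. The sequence then reads
\[
\dots,\ 0,\ \underbrace{\ell,\dots,\ell}_{\beta},\ \underbrace{\Pi,\dots,\Pi}_{2\alpha},\ \underbrace{\ell^\perp,\dots,\ell^\perp}_{\beta},\ U,\ \dots
\]
Neither $\ell$ nor $\Pi$ is $T$-stable, so $\alpha\leq2$ and $\beta\leq4$. The conditions $T\ell\subset\Pi$ and $T\Pi\subset\ell^\perp$ are equivalent. Hence the requirement $TF_j\subset F_{j+4}$ amounts to
\begin{itemize}
\item no condition, if $\alpha+\beta\leq2$;
\item $T\ell\subset\ell^\perp$, if $(\alpha,\beta)$ is $(0,3)$, $(0,4)$ or $(1,2)$;
\item $T\ell\subset\Pi$, if $2\alpha+\beta>4$.
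\end{itemize}
In each case, Lemmas \ref{lem:mass} and \ref{lem:pencil} give $|H^h|/|Q|$.

It remains to compute $\dim H$. The sequence $d_j$ jumps at the four integers $u=-\alpha-\beta,\ -\alpha,\ \alpha,\ \alpha+\beta$, counted with multiplicity. By Lemma \ref{lem:basis}, each jump contributes the four weights $u\pm\frac12$, $u\pm\frac32$. We count the pairs in \eqref{eq:dimH}.

Two different jumps $u,u'$ give the sums $u+u'+r$ with multiplicity $4-|r|$, for $|r|\leq3$. Of these, $\lambda(u+u')$ lie in $\{1,-3,-7,\dots\}$, where
\[
\lambda(\sigma)=\min(4,\max(0,5-\sigma)).
\]
A single jump $u$ gives the sums $2u+r$ for $r=-3,\dots,3$, with multiplicities $1,1,2,2,2,1,1$. Of these, $\min(3,\max(0,3-u))$ lie in that set. Adding up,
\[
\dim H=25-\alpha+\max(0,3-\alpha-\beta)+\lambda(\beta)+\lambda(2\alpha+\beta).
\]
Each entry of the following table gives $\dim H$ and then $|H^h|/|Q|$.
\begin{center}
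\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $\beta=0$ & $\beta=1$ & $\beta=2$ & $\beta=3$ & $\beta=4$\\
\hline\hline
$\alpha=0$ & $36;\ 1$ & $35;\ p^2+p+1$ & $32;\ p^2+p+1$ & $29;\ p+1$ & $27;\ p+1$\\
\hline
$\alpha=1$ & $33;\ p+1$ & $31;\ (p+1)^2$ & $28;\ p+1+\eta(h)$ & $26;\ 1$ & $25;\ 1$\\
\hline
$\alpha=2$ & $29;\ p+1$ & $27;\ 1$ & $26;\ 1$ & $25;\ 1$ & $24;\ 1$\\
\hline
\end{tabular}
\end{center}
Substituting these fifteen terms into \eqref{eq:sum} gives the formula.
\end{proof}

\section{A question on the rationality of splitting densities}\label{sec:question}

From now on $p\equiv1\pmod4$. The Jacobi sum
\[
J=\sum_{x\in k^\times}\psi(x)\chi(1-x)=a+bi
\]
is a Gaussian integer of norm $p$ \cite[Chapter 8]{IR}, so $p=a^2+b^2$. The product $a^2b^2$ is the same for every representation of $p$ as a sum of two squares.

\subsection{Sums over leading terms}

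Let $\cH$ be the set of products $h_+h_-$, where $h_\pm$ is the minimal polynomial of an element $\theta\in\F_{p^2}$ with $\psi(\Nm\theta)=\pm i$. Let $\cH^\pm$ be the set of minimal polynomials of the elements $\theta\in\F_{p^4}$ with $\psi(\Nm\theta)=\pm i$. By Lemma \ref{lem:fields}, and since $h_+(0)\neq h_-(0)$, all these polynomials are separable quartics. We have
\[
|\cH|=\frac{(p^2-1)^2}{64},\qquad|\cH^\pm|=\frac{p^4-1}{16}.
\]

\begin{lemma}\label{lem:sums}
We have
\[
\sum_{h\in\cH}\eta(h)=\frac{(p^2-1)^2}{32}-\frac{(p-1)a^2b^2}{4},\qquad
\sum_{h\in\cH^\pm}\eta(h)=\mp\frac{(p-1)ab(a^2-b^2)}{2}.
\]
\end{lemma}
\begin{proof}
For $d\in\{2,4\}$ and $y\in k$, put
\[
\sigma_d^\pm(y)=\sum_{\substack{\theta\in\F_{p^d}^\times\\ \psi(\Nm\theta)=\pm i}}\chi(\Nm(y-\theta)).
\]
Each $\theta$ in the sum is a non-square, so $\sigma_d^\pm(0)=-(p^d-1)/4$.

Next let $J_m=\sum_{\theta\neq0}\psi^m(\Nm\theta)\chi(\Nm(1-\theta))$. We have $J_0=J_2=-1$, and the Hasse--Davenport relation \cite[Chapter 11]{IR} gives $J_1=-J^d$ and $J_3=-\bar J^d$. By orthogonality of characters,
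\[
\sigma_d^\pm(1)=\frac14\sum_{m=0}^3(\pm i)^{-m}J_m=\pm\frac i4(J^d-\bar J^d)=\mp\frac12\operatorname{Im}(J^d).
\]
Thus $\sigma_2^\pm(1)=\mp ab$ and $\sigma_4^\pm(1)=\mp2ab(a^2-b^2)$.

For $y\neq0$, the substitution $\theta\to y\theta$ multiplies $\psi(\Nm\theta)$ by $\psi(y)^d$, and $\chi(\Nm y)=1$. So $\sigma_4^\pm(y)=\sigma_4^\pm(1)$, while the two numbers $\sigma_2^\pm(y)$ are the two numbers $\sigma_2^\pm(1)$ in some order. Therefore
\begin{align*}
\sum_{h\in\cH}\eta(h)&=|\cH|+\frac14\sum_{y\in k}\sigma_2^+(y)\sigma_2^-(y)=|\cH|+\frac{(p^2-1)^2}{64}-\frac{(p-1)a^2b^2}4,\\
\sum_{h\in\cH^\pm}\eta(h)&=|\cH^\pm|+\frac14\sum_{y\in k}\sigma_4^\pm(y)=|\cH^\pm|-\frac{p^4-1}{16}\mp\frac{(p-1)ab(a^2-b^2)}2.\qedhere
\end{align*}
\end{proof}

\subsection{The densities}

Fix $n\geq8$, and write $n-8=\sum_{m\in E}m$ for a set $E$ of distinct powers of $2$, where $1$ is allowed.

\begin{definition}
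Consider the disjoint union of two copies of $\Z/8$ and of the sets $\Z/2m$ for $m\in E$. It has $2n$ elements. Let $\varphi$ act by adding $1$ on every part. Let $\iota$ add $2$ on the first copy of $\Z/8$, subtract $2$ on the second, and act trivially on the other parts. We define $\tau_n$ to be the class of $(I,D)=(\langle\iota\rangle,\langle\iota,\varphi\rangle)$.
\end{definition}

By \eqref{eq:frob}, this is the type of the \'etale algebra
\[
A_n=L_2^+\times L_2^-\times\prod_{m\in E}\Q_{p^{2m}}.
\]
Conversely, an algebra of type $\tau_n$ has these unramified factors together with two non-isomorphic cyclic factors of degree $8$ and ramification index $4$. By Lemma \ref{lem:fields}, it is isomorphic to $A_n$. So $\delta(\tau_n;p)$ is the probability that $\Q_p[X]\cong A_n$.

\begin{theorem}\label{thm:density}
For $p\equiv1\pmod4$, we have
\[
\delta(\tau_n;p)=\gamma_n\prod_{m\in E}\frac{p^m-1}{2m(p^m+1)}\cdot\left(\frac{(p^2-1)^2\big(R(p^{-1})+2p^{-4}\big)}{64\,p^{24}}-\frac{(p-1)a^2b^2}{4\,p^{28}}\right)+O(p^{-26}).
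\]
For $n=8$, the error term is $O(p^{-30})$.
\end{theorem}
\begin{proof}
We may assume that $p$ is large. Suppose that $\Q_p[X]\cong A_n$. The factors of $A_n$ are pairwise non-isomorphic, so the involution $X\to-X$ preserves each of them, and it is nontrivial on each. By Lemma \ref{lem:fields}(3), the component of $X$ in $L_2^\pm$ has valuation $1/4$ or at least $3/4$. Call $X$ \emph{generic} if both ramified components have valuation $1/4$ and all unramified components are units.

We first bound the elements that are not generic. Let $x^{2d}+c_1x^{2d-2}+\dots+c_d$ be the factor of $P_X$ formed by its roots of positive valuation. The integer $v(c_i)$ is at least the sum of the $2i$ smallest valuations of these roots. If $d=8$, then eight of the roots have valuation at least $3/4$, so
\[
(v(c_1),\dots,v(c_8))\geq(1,1,2,2,4,5,7,8).
\]
If $d>8$, then all but sixteen of the roots have valuation at least $1$, so
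\[
(v(c_1),\dots,v(c_9))\geq(1,1,2,2,3,3,4,4,6).
\]
By Lemma \ref{lem:bound}, these two cases contribute $O(p^{-30})$ and $O(p^{-26})$. The second does not occur for $n=8$.

Now let $X$ be generic, and write $X=X'\oplus X''$ with $X'$ nilpotent and $X''$ invertible modulo $p$. The components of $X'$ are uniformizers of $L_2^+$ and $L_2^-$, so $X'$ lies in $S'=\bigsqcup_{h\in\cH}S_h$. The component of $X''$ in $\Q_{p^{2m}}$ has a nonzero residue $x$ with $x^{p^m}=-x$. As $m$ is a power of $2$, such an $x$ generates $\F_{p^{2m}}$. So $X''$ lies in the set $S''\subset\g_{n-8}$ of elements whose characteristic polynomial reduces to a product of even irreducible polynomials of degrees $2m$, $m\in E$. Conversely, by Lemma \ref{lem:unique}(1) and Hensel's lemma, every $X'\oplus X''$ with $X'\in S'$ and $X''\in S''$ is generic of type $\tau_n$.

There are $(p^m-1)/2m$ even monic irreducible polynomials of degree $2m$ over $k$. The elements of $\mathfrak{sp}_{2n-16}(k)$ whose characteristic polynomial is a given product of these form one conjugacy class, by Lang's theorem, and the centralizer is a torus with $\prod(p^m+1)$ points. Hence
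\[
\mu(S'')=\gamma_{n-8}\prod_{m\in E}\frac{p^m-1}{2m(p^m+1)}.
\]
By Theorem \ref{thm:stratum} and Lemma \ref{lem:sums}, $\mu(S')/\gamma_8$ is the expression in large parentheses in the statement. Lemma \ref{lem:product} now gives the measure of the generic elements.
\end{proof}

\begin{corollary}\label{cor:nonrational}
For every $r\in\mathbb C(t)$, the primes $p\equiv1\pmod4$ with $\delta(\tau_n;p)=r(p)$ have density zero. In particular, Question \ref{q:main} has a negative answer for $\mathfrak{sp}_{2n}$ whenever $n\geq8$.
\end{corollary}
\begin{proof}
Since $a^2b^2\leq p^2$, Theorem \ref{thm:density} gives the expansion in Theorem \ref{thm:intro}, with $C_n=\frac14\prod_{m\in E}(2m)^{-1}$. Let $\Sigma$ be the set of primes in the statement, which we may assume to be infinite. For $p\in\Sigma$,
\[
C_n\frac{a^2b^2}{p^2}=p^{25}\big(r_n(p)-r(p)\big)+O(p^{-1}).
\]
The left side is bounded. So the rational function on the right has a finite limit at infinity, and $a^2b^2/p^2$ converges as $p\to\infty$ in $\Sigma$.

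Let $\omega_p\in(0,\pi/4)$ be the argument of the Gaussian prime above $p$ in that sector. Then $a^2b^2/p^2=\frac14\sin^2(2\omega_p)$ is a strictly increasing function of $\omega_p$, so $\omega_p$ converges along $\Sigma$. The angles $\omega_p$ are equidistributed in $(0,\pi/4)$ by Hecke's theorem \cite{Hecke}. Hence $\Sigma$ has density zero.
\end{proof}

Finally, we treat the two cyclic fields of degree $16$.

\begin{theorem}\label{thm:bias}
For $p\equiv1\pmod4$, the probability that a random $X\in\mathfrak{sp}_{16}(\Z_p)$ satisfies $\Q_p[X]\cong L_4^\pm$ is
\[
\gamma_8\left(\frac{(p^4-1)R(p^{-1})}{16\,p^{24}}\mp\frac{(p-1)ab(a^2-b^2)}{2\,p^{28}}\right)+O(p^{-56}).
\]
In particular, the two probabilities are different for all large $p\equiv1\pmod4$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fields}(3), such an $X$ has valuation $1/4$ or at least $3/4$. By Lemmas \ref{lem:fields} and \ref{lem:unique}(1), the elements of the first kind form the set $\bigsqcup_{h\in\cH^\pm}S_h$. Its measure is the main term, by Theorem \ref{thm:stratum} and Lemma \ref{lem:sums}. For the elements of the second kind, the coefficients of $P_X$ have valuations at least $(2,3,5,6,8,9,11,12)$, so Lemma \ref{lem:bound} bounds their measure by $O(p^{-56})$. The last assertion holds because $ab(a^2-b^2)$ is a nonzero integer.
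\end{proof}

\end{document}
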